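\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal moment conditions for the central limit theorem and sharp convergence rates for entropic transportation costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how many moments are needed for the entropic transportation cost on $\R^d$ to satisfy a central limit theorem centered at the population cost, a result previously known for subgaussian measures. The theorem holds for all pairs of measures with a finite moment of order $p$ if and only if $p>\max\{4,d\}$ or $p=d\geq 7$. The two measures may also have moments of different orders. We complement this with sharp rates for the bias. In particular, the $n^{-1}$ rate known for compactly supported measures fails for subgaussian ones, which answers a question of del Barrio, Gonz\'alez-Sanz, Loubes and Niles-Weed. Our proof is based on splitting the optimal plan into rectangles.
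\end{abstract}

\section{Introduction.}

Entropic regularization has made optimal transport a routine tool for comparing distributions that are observed through samples. For probabilities $P,Q$ on $\R^d$ and $\epsilon>0$, the entropic transportation cost is
\begin{equation}\label{primal}
S_\epsilon(P,Q)=\min_{\pi\in\Pi(P,Q)}\int \tfrac12\|x-y\|^2\,d\pi(x,y)+\epsilon H(\pi|P\otimes Q),
\end{equation}
where the minimum is over couplings and $H$ is the relative entropy. It can be computed for large data sets \cite{Cut13}, and for light-tailed measures its empirical version converges at the parametric rate in every dimension \cite{Gen19,MNW19}.

Inference about $S_\epsilon(P,Q)$ rests on limit theorems. For subgaussian $P$ and $Q$, Mena and Niles-Weed \cite{MNW19} proved that the empirical cost has Gaussian fluctuations around its mean. Del Barrio, Gonz\'alez-Sanz, Loubes and Niles-Weed \cite{BGLN} showed that the bias is $o(n^{-1/2})$ under the same assumption. They deduced that
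\begin{equation}\label{clt}
\sqrt n\,\big(S_\epsilon(P_n,Q)-S_\epsilon(P,Q)\big)\xrightarrow{w}N(0,\Var_P(f_\epsilon)),
\end{equation}
where $P_n$ is the empirical measure and $f_\epsilon$ is an optimal potential, together with a two-sample version; see also \cite{GKRS}. Later limit theorems allow nonsmooth costs and other penalties, but require the cost to be bounded \cite{GH23,GNS26}. Countable spaces are treated in \cite{HKM}. For unbounded supports, \cite{HW25} gives the rate $n^{-1/2}$ up to logarithms under exponential tails, and \cite{GM26} gives fast rates for the potentials when one measure is subgaussian and the other has finite support. We know of no result that establishes \eqref{clt} for general measures with polynomial tails.

Four moments are clearly needed: if $Q=\delta_0$, then $S_\epsilon(P_n,Q)$ is the sample mean of $\frac12\|X_i\|^2$. Since the rate in \eqref{clt} does not involve $d$, one might expect four moments to be enough. We show that they are not, in any dimension, and we find the exact condition. Let $p,q\in[4,\infty)$ and let $\kappa=2pq/(p+q)$ be their harmonic mean. Theorem~\ref{main} states that \eqref{clt} and its two-sample version hold for all $P$ with a finite $p$-th moment and all $Q$ with a finite $q$-th moment \emph{if and only if}
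\begin{equation}\label{M}
\kappa>\max\{4,d\}\qquad\text{or}\qquad \kappa=d\geq 7. \tag{M}
\end{equation}
For $p=q$ this means $p>4$ when $d\leq4$, $p>d$ when $d=5,6$, and $p\geq d$ when $d\geq7$. Under \eqref{M} the usual confidence intervals are asymptotically valid. When \eqref{M} fails, the left-hand side of \eqref{clt} need not even be bounded in probability.

Behind this result is a nonasymptotic bound for the bias in terms of the tails of $P$ and $Q$ (Theorem~\ref{general}), together with lower bounds. Over measures with bounded moments of orders $p$ and $q$, we obtain in Theorem~\ref{rates}
\[
\sup_{P,Q}\big(\E S_\epsilon(P_n,Q_n)-S_\epsilon(P,Q)\big)\asymp
\begin{cases}
n^{-1/2}(\log n)^{1-\kappa/4}&\text{if }\kappa>\max\{4,d\},\\
n^{-\kappa/(\kappa+d)}&\text{if }\kappa<d.
\end{cases}
\]
Thus the curse of dimensionality returns, at fixed $\epsilon$, when there are fewer than $d$ moments. At $\kappa=d\geq5$ the answer is $n^{-1/2}(\sum_{i\leq\log n}i^{2-d/2})^{1/2}$. This series converges exactly when $d\geq7$, which explains the second alternative in \eqref{M}.

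The same bounds are new for light tails. For compactly supported measures the bias is $O(n^{-1})$ \cite{BGLN,RS25}, and \cite[Section 3]{BGLN} asks whether this remains true for subgaussian measures. Theorem~\ref{subg} shows that it does not: for large $\sigma^2/\epsilon$, the worst bias over $\sigma^2$-subgaussian measures is $n^{-1/2-\Theta(\epsilon/\sigma^2)}$. For measures on the unit ball and $d\geq5$, Theorem~\ref{compact} gives the sharp order
\[
n^{-1/2}\big(\epsilon\log(en\epsilon^{d/2})\big)^{1-d/4},\qquad \epsilon^{-d/2}\leq n\leq e^{c/\epsilon}.
\]
To our knowledge, earlier bounds at the rate $n^{-1/2}$ carry a factor of about $\epsilon^{-d/2}$ \cite{Chi20,Str24,GNS26}; those of \cite{Str24,GNS26} apply to all Lipschitz costs. The rate $n^{-2/d}$, uniformly in $\epsilon$, is due to \cite{GrH24}. In dimension four, our upper and lower bounds for the bias differ by a logarithm in two cases: when $\kappa=4$, and on the unit ball. This does not affect the characterization \eqref{M}.

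Several ideas in the proofs come from earlier work. Staudt and Hundrieser \cite{SH23} treat unbounded measures in unregularized transport by cutting the optimal plan into bounded pieces, building on the dyadic decompositions of \cite{FG15}. Chaining over convex potentials appears in \cite{Chi20,MN24,GrH24}, and the strong concavity argument of Lemma~\ref{small} follows \cite{RS25}. The identity \eqref{swap} is the cyclical invariance of \cite{BGN22}. Bounding the density of the plan by masses of small sets is an idea of \cite{Str24}, and Minty's variable $x+y$ \cite{Min62} is used for entropic transport in \cite{CPT23}. What we add is a splitting inequality that loses nothing through the entropy term (Lemma~\ref{split}), a count of the small rectangles that matter to the plan (Lemma~\ref{count}), and the examples.

Section~\ref{sec:prelim} fixes notation and recalls the duality theory. Section~\ref{sec:clt} contains the central limit theorem and the confidence intervals. The upper bounds for the bias are proved in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:light} deals with subgaussian and compactly supported measures.

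\section{Preliminaries on entropic transportation costs}\label{sec:prelim}

We write $\mathcal P_p$ for the probabilities on $\R^d$ with a finite $p$-th moment, and $Ph=\int h\,dP$. The empirical measures $P_n$ and $Q_m$ come from independent i.i.d.\ samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_m\sim Q$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d,p,q$. Dilating both measures by $\epsilon^{-1/2}$ turns $S_\epsilon$ into $\epsilon S_1$, so we take $\epsilon=1$ and write $S=S_1$.

We use the following standard facts for $P,Q\in\mathcal P_2$; see \cite{Csi75} and \cite[Section 4]{Nut21}. Problem \eqref{primal} has a unique minimizer $\pi$. Its density with respect to $P\otimes Q$ is
\[
k(x,y)=e^{f(x)+g(y)-\frac12\|x-y\|^2}=e^{\langle x,y\rangle-\varphi(x)-\psi(y)},
\]
where $f\in L_1(P)$ and $g\in L_1(Q)$ are the optimal potentials, $\varphi=\frac12\|\cdot\|^2-f$ and $\psi=\frac12\|\cdot\|^2-g$. Conversely, any coupling with a density of the form $a(x)b(y)e^{\langle x,y\rangle}$, with $a,b$ positive and measurable, is the minimizer. We have $S(P,Q)=Pf+Qg$, and for all $f'\in L_1(P)$ and $g'\in L_1(Q)$,
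\begin{equation}\label{dual}
S(P,Q)\geq Pf'+Qg'-\int e^{f'(x)+g'(y)-\frac12\|x-y\|^2}dP(x)dQ(y)+1.
\end{equation}
After discarding null sets, $\int k(x,y)\,dQ(y)=1$ for all $x$ and $\int k(x,y)\,dP(x)=1$ for all $y$. The form of $k$ gives
\begin{equation}\label{swap}
k(x,y')\,k(x',y)=e^{-\langle x-x',y-y'\rangle}\,k(x,y)\,k(x',y').
\end{equation}
Integrating in $(x',y')$ with respect to $P\otimes Q$, we get
\begin{equation}\label{inverse}
\frac1{k(x,y)}=\int e^{-\langle x-x',y-y'\rangle}\,d\pi(x',y').
\end{equation}

Our main objects are the remainders
\[
R_n=S(P_n,Q)-P_nf-Qg,\qquad R_{n,m}=S(P_n,Q_m)-P_nf-Q_mg.
\]
Their expectations are the biases $B_n(P,Q)=\E R_n$ and $B_{n,m}(P,Q)=\E R_{n,m}$. Let $f_n,g_n,\varphi_n,\psi_n,k_n$ correspond to the pair $(P_n,Q)$, and put $u_n=f_n-f$ and $v_n=g_n-g$. Then
\begin{equation}\label{Rn}
R_n=P_nu_n+Qv_n,\qquad u_n(x)+v_n(y)=\log\frac{k_n(x,y)}{k(x,y)}.
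\end{equation}
In particular, $R_n$ does not change if $P$ is dilated by $\lambda$ and $Q$ by $1/\lambda$. By \eqref{dual}, for every $u$ and every $v\in L_1(Q)$,
\begin{equation}\label{test}
R_n\geq P_nu+Qv-\int e^{u(x)+v(y)}k(x,y)\,dP_n(x)dQ(y)+1.
\end{equation}
Taking $u=v=0$ shows that $R_n\geq0$. Conditioning on one sample gives
\begin{equation}\label{two}
B_{n,m}(P,Q)=\E B_n(P,Q_m)+B_m(Q,P),
\end{equation}
and by symmetry $B_{n,m}(P,Q)\geq B_n(P,Q)\geq0$.

To measure tails we set, for $j\geq0$,
\[
r_j=2^{j\kappa/p},\qquad s_j=2^{j\kappa/q},\qquad \Lambda_j=r_js_j=4^j,\qquad F_j=\{\|x\|\leq r_j\}\times\{\|y\|\leq s_j\}.
\]
For $j\geq1$ let $t_j=P(\|x\|>r_{j-1})+Q(\|y\|>s_{j-1})+e^{-\Lambda_j}$. Then $\pi(F_{j-1}^c)\leq t_j$, and since $r_j^p=s_j^q=2^{j\kappa}$,
\begin{equation}\label{tails}
\sum_{j\geq1}2^{j\kappa}t_j\leq C\big(1+P\|x\|^p+Q\|y\|^q\big).
\end{equation}

Four moments make the potentials square integrable.

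\begin{Lemma}\label{L2}
Let $P,Q\in\mathcal P_4$ and $m_4=P\|x\|^4+Q\|y\|^4$. For every Borel set $A\subset\R^d\times\R^d$,
\[
\int_A(f(x)-f(x'))^2\,dP(x)dP(x')\leq C\Big(m_4\int_A(\|x\|^4+\|x'\|^4)\,dP(x)dP(x')\Big)^{1/2}.
\]
In particular $\Var_P(f)\leq Cm_4$, and likewise $\Var_Q(g)\leq Cm_4$.
\end{Lemma}

\begin{proof}
Let $b(x)=\int y\,k(x,y)\,dQ(y)$. By Jensen's inequality, $P\|b\|^4\leq Q\|y\|^4$ and
\[
\varphi(x')-\varphi(x)=\log\int e^{\langle x'-x,y\rangle}k(x,y)\,dQ(y)\geq\langle x'-x,b(x)\rangle.
\]
Hence $|f(x)-f(x')|\leq(\|x\|+\|x'\|)(\|x\|+\|x'\|+\|b(x)\|+\|b(x')\|)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{A central limit theorem under optimal moment conditions}\label{sec:clt}

The central limit theorem follows from two estimates. The first is the main one. It is proved at the end of Section~\ref{sec:upper}, which does not use the present section.

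\begin{Lemma}\label{bias}
Assume \eqref{M}. If $P\in\mathcal P_p$ and $Q\in\mathcal P_q$, then $B_{n,m}(P,Q)=o((n\wedge m)^{-1/2})$ as $n\wedge m\to\infty$.
\end{Lemma}

The second controls the negative part of $R_{n,m}$. By \eqref{dual}, $R_{n,m}\geq-\Delta_{n,m}$, where $\Delta_{n,m}=\int k\,dP_ndQ_m-1$.

\begin{Lemma}\label{ustat}
If $\kappa\geq d$, $P\in\mathcal P_p$ and $Q\in\mathcal P_q$, then $\E|\Delta_{n,m}|=O((n\wedge m)^{-4/7})$.
\end{Lemma}

\begin{proof}
We first show that $k^{7/5}\in L_1(P\otimes Q)$. Fix $j\geq0$, and put $\lambda=\sqrt{s_j/r_j}$ and $z=\lambda x+y/\lambda$. Then $\|z\|\leq2\sqrt{\Lambda_j}$ on $F_j$, and $\langle x-x',y-y'\rangle\leq\frac14\|z-z'\|^2$. Partition $F_j\setminus F_{j-1}$, with $F_{-1}=\emptyset$, into at most $C\Lambda_j^{d/2}$ sets $D$ on each of which $z$ varies by at most $2$. By \eqref{inverse}, $k\leq e/\pi(D)$ on $D$. H\"older's inequality gives
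\[
\int_{F_j\setminus F_{j-1}}k^{2/5}\,d\pi\leq C\sum_D\pi(D)^{3/5}\leq C\,\pi(F_{j-1}^c)^{3/5}\,2^{2jd/5}.
\]
This is summable in $j$, because $\pi(F_{j-1}^c)=O(2^{-jd})$ by \eqref{tails}.

Since $k$ integrates to one in each variable, $\Delta_{n,m}=\int k\,d(P_n-P)\,d(Q_m-Q)$. Splitting $k$ at height $t$, we obtain
\[
\E|\Delta_{n,m}|\leq\frac{\|k1_{k\leq t}\|_{L_2(P\otimes Q)}}{\sqrt{nm}}+4\|k1_{k>t}\|_{L_1(P\otimes Q)}=O\Big(\frac{t^{3/10}}{n\wedge m}+t^{-2/5}\Big).
\]
Take $t=(n\wedge m)^{10/7}$.
\end{proof}

\begin{Theorem}\label{main}
Let $d\geq1$, $\epsilon>0$, $p,q\in[4,\infty)$ and $\kappa=2pq/(p+q)$.

(i) Assume \eqref{M}. Let $P\in\mathcal P_p$ and $Q\in\mathcal P_q$, and let $(f_\epsilon,g_\epsilon)$ be optimal potentials for $S_\epsilon(P,Q)$. Then
\[
\sqrt n\,\big(S_\epsilon(P_n,Q)-S_\epsilon(P,Q)\big)\xrightarrow{w}N(0,\Var_P(f_\epsilon)).
\]
If $n,m\to\infty$ and $n/(n+m)\to\lambda\in[0,1]$, then
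\[
\sqrt{\frac{nm}{n+m}}\,\big(S_\epsilon(P_n,Q_m)-S_\epsilon(P,Q)\big)\xrightarrow{w}N\big(0,(1-\lambda)\Var_P(f_\epsilon)+\lambda\Var_Q(g_\epsilon)\big).
\]

(ii) If \eqref{M} fails, there are $P\in\mathcal P_p$ and $Q\in\mathcal P_q$ such that neither $\sqrt n\,(S_\epsilon(P_n,Q)-S_\epsilon(P,Q))$ nor $\sqrt n\,(S_\epsilon(P_n,Q_n)-S_\epsilon(P,Q))$ is bounded in probability.
\end{Theorem}

\begin{proof}[Proof of (i)]
Take $\epsilon=1$. We have
\[
S(P_n,Q_m)-S(P,Q)=(P_n-P)f+(Q_m-Q)g+R_{n,m}.
\]
By Lemmas~\ref{bias} and~\ref{ustat},
\[
\E|R_{n,m}|\leq B_{n,m}+2\E|\Delta_{n,m}|=o((n\wedge m)^{-1/2}).
\]
By Lemma~\ref{L2}, the classical central limit theorem applies to the two linear terms, which are independent. The one-sample case follows in the same way from $\E|R_n|=B_n\leq B_{n,n}$.
\end{proof}

Part (ii) is proved in Section~\ref{sec:lower}. For inference we also need to estimate the limiting variance.

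\begin{Proposition}\label{variance}
In the setting of Theorem~\ref{main}(i), let $(\hat f,\hat g)$ be optimal potentials for $S_\epsilon(P_n,Q_m)$. Then $\Var_{P_n}(\hat f)\to\Var_P(f_\epsilon)$ and $\Var_{Q_m}(\hat g)\to\Var_Q(g_\epsilon)$ in probability.
\end{Proposition}

\begin{proof}
Take $\epsilon=1$, $u=\hat f-f$ and $v=\hat g-g$. By symmetry and the law of large numbers, it suffices to show that $\Var_{P_n}(u)\to0$ in probability. The function $\chi(s)=se^s-e^s+1$ is nonnegative, and it is bounded away from zero outside every neighborhood of $0$. Since $e^{u+v}k$ is the density of the empirical plan,
\[
\E\int\chi(u(x)+v(y))\,k\,dP_ndQ_m=\E(R_{n,m}+\Delta_{n,m})=B_{n,m}\to0.
\]
Also $\E(P_n\otimes Q_m)(k<t)=(P\otimes Q)(k<t)$, which tends to $0$ with $t$. Hence $\E(P_n\otimes Q_m)(|u+v|>\delta)\to0$ for each $\delta>0$.

It follows that $A=\{(x,x'):|u(x)-u(x')|>2\delta\}$ satisfies $\E(P_n\otimes P_n)(A)\to0$. By truncation, $\E\int_A|h(x)|\,dP_n(x)dP_n(x')\to0$ for every $h\in L_1(P)$. Use this with $h=f^2$ and $h=\|\cdot\|^4$, and apply Lemma~\ref{L2} to the pair $(P_n,Q_m)$. We obtain $\int_A(u(x)-u(x'))^2dP_ndP_n\to0$ in probability. Thus $\Var_{P_n}(u)\leq2\delta^2+o_{\PP}(1)$ for every $\delta>0$.
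\end{proof}

Consequently, under \eqref{M} and whenever the limiting variance is positive, the interval
\[
\Big[S_\epsilon(P_n,Q_m)\pm z_{1-\alpha/2}\sqrt{\tfrac1n\Var_{P_n}(\hat f)+\tfrac1m\Var_{Q_m}(\hat g)}\,\Big]
\]
proposed in \cite{BGLN} has asymptotic level $1-\alpha$. Here $z_{1-\alpha/2}$ is the standard normal quantile.

\section{Convergence rates for the bias}\label{sec:upper}

In this section we bound the bias in terms of the tails of $P$ and $Q$. Let $\ell(z)=z^{-2/d}$ for $0<z\leq1$ and $\ell(z)=\log(ez)$ for $z\geq1$, so that $\ell\geq1$. For $1\leq L\leq\Lambda$ and $x>0$, put
\[
I(L,\Lambda)=\int_L^{2\Lambda}(\Lambda/t)^{d/4}\,dt,\qquad J(x,\Lambda)=I\big(\Lambda\wedge\ell(x\Lambda^{-d/2}),\Lambda\big).
\]
Direct integration gives
\begin{equation}\label{I}
I(L,\Lambda)\asymp\begin{cases}\Lambda,&d\leq3,\\ \Lambda\log(2\Lambda/L),&d=4,\\ \Lambda^{d/4}L^{1-d/4},&d\geq5,\end{cases}
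\end{equation}
and in every dimension $I(L,\Lambda)\geq c\max\{\Lambda,\Lambda^{d/4}L^{1-d/4}\}$.

\begin{Theorem}\label{general}
Let $P,Q\in\mathcal P_2$, $j_0\geq0$, and $\tau_j\geq t_j$ for $j>j_0$. For all $m\geq n\geq1$,
\[
B_{n,m}(P,Q)\leq C\Big(\frac{e^{16\Lambda_{j_0}}}{n}+\sum_{j>j_0}\min\big\{\tau_j,\sqrt{\tau_j/n}\big\}\,J(n\tau_j,\Lambda_j)\Big).
\]
\end{Theorem}

We prove this through four lemmas. Lemma~\ref{small} treats measures of small diameter, and Lemma~\ref{split} reduces a general problem to its restrictions to rectangles. We use this reduction twice: with small cubes, counted in Lemma~\ref{count}, to handle bounded measures (Lemma~\ref{bounded}), and then with dyadic shells.

\begin{Lemma}\label{small}
Suppose that $P,Q$ are concentrated on bounded sets on which $|\langle x-x',y-y'\rangle|\leq\theta$. Then $B_n(P,Q)\leq\min\{\theta,e^{4\theta}/n\}$.
\end{Lemma}

\begin{proof}
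By \eqref{inverse}, $k$ and $k_n$ take values in $[e^{-\theta},e^\theta]$. By \eqref{Rn} and Jensen's inequality,
\[
R_n=\int\log(k_n/k)\,dP_ndQ\leq\theta.
\]
Now let $h(x,y)=u_n(x)+v_n(y)$ and $\bar k(y)=\int k(x,y)\,dP_n(x)$. Both $k$ and $e^hk$ are probability densities with respect to $P_n\otimes Q$, so
\[
R_n=\int(1-\bar k)\,v_n\,dQ-\int(e^h-1-h)\,k\,dP_ndQ.
\]
Since $|h|\leq2\theta$, the last integral is at least $\frac12e^{-3\theta}\int h^2dP_ndQ\geq\frac12e^{-3\theta}\Var_Q(v_n)$. Since $Q\bar k=1$, the first is at most $\|\bar k-1\|_{L_2(Q)}\Var_Q(v_n)^{1/2}$. Therefore $R_n\leq\frac12e^{3\theta}\|\bar k-1\|^2_{L_2(Q)}$. Finally, $\E\|\bar k-1\|_{L_2(Q)}^2\leq n^{-1}\int k^2dPdQ\leq e^\theta/n$.
\end{proof}

Let $\mathcal K$ be a countable family of disjoint Borel rectangles $K=K^1\times K^2$ whose masses $w_K=\pi(K)$ are positive and sum to one. Let $\pi_K=\pi(\cdot|K)$, with marginals $P_K$ and $Q_K$. The density $k_K$ of $\pi_K$ with respect to $P_K\otimes Q_K$ has the form $a(x)b(y)e^{\langle x,y\rangle}$, so $\pi_K$ is the optimal plan for $(P_K,Q_K)$. For $x\in K^1$,
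\begin{equation}\label{cond}
k_K(x,y)\,dQ_K(y)=\frac{1_{K^2}(y)\,k(x,y)\,dQ(y)}{\int_{K^2}k(x,y')\,dQ(y')}.
\end{equation}
Enlarge the probability space so that the $X_i$ are the first coordinates of i.i.d.\ pairs with law $\pi$. Call the rectangle $K_i$ that contains the $i$-th pair its \emph{label}. Let $N_K$ be the number of indices with label $K$, let $\hat w_K=N_K/n$, and let $\hat P_K$ be the empirical measure of the corresponding $X_i$. Given the labels, these $X_i$ are i.i.d.\ with law $P_K$. Moreover,
\[
P_n=\sum_K\hat w_K\hat P_K,\qquad Q=\sum_Kw_KQ_K.
\]
Terms involving $\hat P_K$ or $B_{N_K}$ are omitted when $N_K=0$.

\begin{Lemma}\label{split}
There is a random variable $W\geq0$ with
\[
\E W=1+\frac1n\sum_K\E\big[N_KB_{N_K}(P_K,Q_K)\big]
\]
such that, for any numbers $0\leq m_K\leq\hat w_K$,
\[
\sum_Km_K(\hat P_Ku_n+Q_Kv_n)\leq W-\sum_Km_K.
\]
\end{Lemma}

\begin{proof}
Let $R_K\geq0$ be the one-sample remainder for the pair $(P_K,Q_K)$ and the empirical measure $\hat P_K$. Inequality \eqref{test} for this pair, with $u=u_n$ and $v=v_n$, reads
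\[
\hat P_Ku_n+Q_Kv_n\leq R_K+e_K-1,\qquad e_K=\int e^{u_n(x)+v_n(y)}k_K\,d\hat P_KdQ_K.
\]
So the inequality in the statement holds with $W=\sum_K\hat w_K(R_K+e_K)$. Given the labels, $R_K$ has mean $B_{N_K}(P_K,Q_K)$.

For the terms $e_K$ we condition instead on $X_1,\dots,X_n$, which determine $u_n+v_n$. The conditional probability that $K_i=K$ is $1_{K^1}(X_i)\int_{K^2}k(X_i,y)\,dQ(y)$, and this cancels the denominator in \eqref{cond}. Hence
\[
\E\Big[\sum_K\hat w_Ke_K\,\Big|\,X_1,\dots,X_n\Big]=\sum_K\int_Ke^{u_n(x)+v_n(y)}k\,dP_ndQ=\int k_n\,dP_ndQ=1.\qedhere
\]
\end{proof}

The next lemma says that a grid in $\R^{2d}$, weighted by $\pi$, behaves like a grid in $\R^d$.

\begin{Lemma}\label{count}
Let $1\leq L\leq\Lambda$, and let $P,Q$ be supported in the ball of radius $\sqrt\Lambda$ centered at $0$. Put $D_i=\sqrt L\,(i+[0,1)^d)$ for $i\in\Z^d$. Then, for $a\in\{\frac14,\frac12\}$,
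\[
\sum_{i,i'\in\Z^d}\pi(D_i\times D_{i'})^a\leq C(\Lambda/L)^{(1-a)d/2}.
\]
\end{Lemma}

\begin{proof}
Write $w(i,i')=\pi(D_i\times D_{i'})$. For $l\in\Z^d$ let $\nu_l=\max_iw(i,l-i)$, attained at $i=i_l$. Then $\sum_l\nu_l\leq1$, and at most $C(\Lambda/L)^{d/2}$ of the $\nu_l$ are nonzero. By H\"older's inequality, $\sum_l\nu_l^a\leq C(\Lambda/L)^{(1-a)d/2}$.

Let $h\in\Z^d$ with $\|h\|\geq5\sqrt d$. If $(x,y)\in D_{i_l+h}\times D_{l-i_l-h}$ and $(x',y')\in D_{i_l}\times D_{l-i_l}$, then
\[
\langle x-x',y-y'\rangle\leq L\big(-\|h\|^2+2\sqrt d\,\|h\|+d\big)\leq-\tfrac12\|h\|^2.
\]
Integrating \eqref{swap} over these two rectangles gives
\[
w(i_l+h,l-i_l-h)\,\nu_l\leq e^{-\|h\|^2/2}\,w(i_l+h,l-i_l)\,w(i_l,l-i_l-h)\leq e^{-\|h\|^2/2}\,\nu_{l+h}\nu_{l-h}.
\]
The first factor on the left is at most $\nu_l$, so it is also at most $e^{-\|h\|^2/4}\sqrt{\nu_{l+h}\nu_{l-h}}$. By the Cauchy--Schwarz inequality,
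\[
\sum_lw(i_l+h,l-i_l-h)^a\leq e^{-a\|h\|^2/4}\sum_l\nu_l^a.
\]
For each of the finitely many remaining $h$, the left-hand side is at most $\sum_l\nu_l^a$. Summing over $h$ proves the claim.
\end{proof}

It is convenient to state the bound for bounded measures through a concave function. For $x\geq0$ and $\Lambda\geq1$, let
\[
G(x,\Lambda)=\min\Big\{\Lambda x,\ \inf_{1\leq L\leq\Lambda}\Big(\sqrt x\,I(L,\Lambda)+\min\big\{Lx,\ e^{4dL}\Lambda^{3d/8}x^{1/4}\big\}\Big)\Big\}.
\]
As a function of $x$, it is concave and nondecreasing, and it vanishes at $0$. In particular $G(x,\Lambda)/x$ is nonincreasing.

\begin{Lemma}\label{bounded}
If $P$ and $Q$ are supported in centered balls of radii $r$ and $s$, and $\Lambda\geq\max\{1,rs\}$, then $nB_n(P,Q)\leq CG(n,\Lambda)$. Moreover, for $x>0$,
\begin{equation}\label{G}
c\Lambda\min\{x,\sqrt x\}\leq G(x,\Lambda)\leq C\min\{x,\sqrt x\}\,J(x,\Lambda).
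\end{equation}
\end{Lemma}

\begin{proof}
By dilation invariance we may take $r=s=\sqrt\Lambda$. Lemma~\ref{small} gives $nB_n\leq4\Lambda n$. Fix $1\leq L\leq\Lambda$, and let $\mathcal K$ consist of the rectangles $D_i\times D_{i'}$ of positive mass. By \eqref{Rn},
\begin{equation}\label{dec1}
R_n=\sum_K\hat w_K(\hat P_Ku_n+Q_Kv_n)+\sum_K(w_K-\hat w_K)Q_Kv_n.
\end{equation}
Apply Lemma~\ref{split} with $m_K=\hat w_K$, and Lemma~\ref{small} on each rectangle with $\theta=dL$. Then $n$ times the expectation of the first sum is at most
\[
\sum_K\min\{dLnw_K,e^{4dL}\}\leq\min\Big\{dLn,\ e^{4dL}\sum_K(nw_K)^{1/4}\Big\}\leq C\min\big\{Ln,\ e^{4dL}\Lambda^{3d/8}n^{1/4}\big\},
\]
where we used Lemma~\ref{count} with $a=\frac14$.

For the second sum, define
\[
Z(h)=\sum_K(\hat w_K-w_K)Q_Kh=\frac1n\sum_{i=1}^n(Q_{K_i}h-Qh).
\]
The second sum equals $Z(\psi_n)-Z(\psi)$. We have $\E Z(\psi)=0$, and $Z$ vanishes on constants. The function $\psi_n(y)=\log\int e^{\langle x,y\rangle-\varphi_n(x)}dP_n(x)$ is convex and $\sqrt\Lambda$-Lipschitz. It therefore suffices to bound $\E\sup_{h\in\mathcal C}Z(h)$, where $\mathcal C$ is the class of convex $\sqrt\Lambda$-Lipschitz functions on $[-\sqrt\Lambda,\sqrt\Lambda]^d$ that vanish at $0$.

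By Bronshtein's theorem \cite{Bro76,GS13} and scaling, $\mathcal C$ has a $\delta$-net in the uniform norm of log-cardinality at most $C(\Lambda/\delta)^{d/2}$. For $\delta\geq\sqrt d\Lambda$ the net $\{0\}$ will do. Approximate $h\in\mathcal C$ successively in the nets at scales $\delta_i=2^iL$, $i\geq0$. The difference of the approximations at scales $\delta_i$ and $\delta_{i+1}$ is bounded by $3\delta_i$, and it ranges over a set of log-cardinality at most $C(\Lambda/\delta_i)^{d/2}$. The error left at the finest scale is bounded by $L$. Hoeffding's maximal inequality yields
\[
\E\sup_{h\in\mathcal C}Z(h)\leq L\sum_K\E|\hat w_K-w_K|+\frac C{\sqrt n}\sum_{i:\,\delta_i<\sqrt d\Lambda}\delta_i(\Lambda/\delta_i)^{d/4}.
\]
Since $\E|\hat w_K-w_K|\leq\sqrt{w_K/n}$, Lemma~\ref{count} with $a=\frac12$ bounds the first term by $Cn^{-1/2}L(\Lambda/L)^{d/4}$. Both terms are thus at most $Cn^{-1/2}I(L,\Lambda)$. This proves $nB_n\leq CG(n,\Lambda)$.

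The lower bound in \eqref{G} follows from $I(L,\Lambda)\geq c\Lambda$. For the upper bound, put $z=x\Lambda^{-d/2}$ and $L=\Lambda\wedge\ell(z)$, so that $J=I(L,\Lambda)$. If $x\leq1$, use $G\leq\Lambda x$. If $z\leq1\leq x$, then $L=\Lambda x^{-2/d}$, and $Lx=\sqrt x\,\Lambda^{d/4}L^{1-d/4}\leq C\sqrt x\,J$. If $z\geq1$, evaluate the infimum at $L'=\max\{1,L/(32d)\}$. Then $I(L',\Lambda)\leq CJ$ and $e^{4dL'}\leq Cz^{1/8}$. Since $L\leq\log(ez)$,
\[
e^{4dL'}\Lambda^{3d/8}x^{1/4}\leq C\sqrt x\,\Lambda^{d/4}z^{-1/8}\leq C\sqrt x\,\Lambda^{d/4}L^{1-d/4}\leq C\sqrt x\,J.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{general}}]
For $j>j_0$, the set $F_j\setminus F_{j-1}$ is the disjoint union of two rectangles, to which we assign the level $j$. Let $\mathcal K$ consist of these rectangles and of $F_{j_0}$, which has level $j_0$, omitting those of zero mass. Write $j(K)$ for the level of $K$.

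The potentials need not be Lipschitz now, so we modify \eqref{dec1}. Put $m_K=\min\{w_K,\hat w_K\}$, $\delta_K^\pm=(\hat w_K-w_K)^\pm$ and $\delta=1-\sum_K m_K=\sum_K\delta_K^+=\sum_K\delta_K^-$. Then
\begin{equation}\label{dec2}
R_n=\sum_Km_K(\hat P_Ku_n+Q_Kv_n)+\frac1\delta\sum_{K,K'}\delta_K^+\delta_{K'}^-\,(\hat P_Ku_n+Q_{K'}v_n),
\end{equation}
where the last term is absent if $\delta=0$. Lemma~\ref{split} handles the first sum.

In the second, $\hat P_Ku_n+Q_{K'}v_n=\int\log(k_n/k)\,d\hat P_KdQ_{K'}$. Jensen's inequality, together with $Q_K\leq Q/w_K$, gives the three bounds
\[
\int\log k_n\,d\hat P_KdQ_{K'}\leq\log\frac1{w_{K'}},\qquad
\int\log k\,dP_{K'}dQ_K\leq\log\frac1{w_K},\qquad
\int\log\frac1k\,d\pi_K\leq\log\frac1{w_K}.
\]
The last one uses $\int k^{-1}d\pi_K=(P\otimes Q)(K)/w_K$. Take logarithms in \eqref{swap} and integrate against $\pi_K\otimes\pi_{K'}$. With the last two bounds, we get
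\[
-\int\log k\,dP_KdQ_{K'}\leq4\max\{\Lambda_{j(K)},\Lambda_{j(K')}\}+2\log\frac1{w_K}+\log\frac1{w_{K'}}.
\]
Given the labels, $\hat P_K$ has mean $P_K$. So the conditional mean of $\hat P_Ku_n+Q_{K'}v_n$ is at most $\gamma_K+\gamma_{K'}$, where $\gamma_K=4\Lambda_{j(K)}+2\log(1/w_K)$. The weights in \eqref{dec2} depend only on the labels, and $\delta\leq\sum_K|\hat w_K-w_K|$. We conclude that
\begin{equation}\label{dec3}
B_n(P,Q)\leq\frac1n\sum_K\E\big[N_KB_{N_K}(P_K,Q_K)\big]+\sum_K(1+\gamma_K)\,\E|\hat w_K-w_K|.
\end{equation}

In the first sum, $F_{j_0}$ contributes at most $e^{16\Lambda_{j_0}}$ by Lemma~\ref{small}. A rectangle of level $j>j_0$ has $w_K\leq\tau_j$. By Lemma~\ref{bounded} and concavity, it contributes at most $CG(n\tau_j,\Lambda_j)$.

For the second sum, let $\omega(w)=\min\{w,\sqrt{w/n}\}$, $\bar w=w_K(1-w_K)$ and $j=\max\{j(K),j_0+1\}$. We may assume $\bar w>0$. For every $K$, including $F_{j_0}$, we have $\bar w\leq\tau_j$. Hence
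\[
\E|\hat w_K-w_K|\leq2\omega(\bar w)\leq2\sqrt{\bar w/\tau_j}\;\omega(\tau_j).
\]
Since $\tau_j\geq e^{-\Lambda_j}$, we also have $\log(1/w_K)\leq\Lambda_j+\log(\tau_j/\bar w)$. The function $\sqrt s\log(1/s)$ is bounded on $(0,1]$. So the term indexed by $K$ is at most $C\Lambda_j\omega(\tau_j)$, which is at most $CG(n\tau_j,\Lambda_j)/n$ by \eqref{G}. We have shown that
\begin{equation}\label{one}
nB_n(P,Q)\leq e^{16\Lambda_{j_0}}+C\sum_{j>j_0}G(n\tau_j,\Lambda_j).
\end{equation}

Finally, we use \eqref{two}. Conditionally on $Q_m$, apply \eqref{one} to $(P,Q_m)$ with the numbers $\tau_j+Q_m(\|y\|>s_{j-1})$, whose means are at most $2\tau_j$. By concavity, $n\E B_n(P,Q_m)$ satisfies \eqref{one} with a larger constant. The same holds for $nB_m(Q,P)$, by symmetry and because $G(m\tau,\Lambda)/m\leq G(n\tau,\Lambda)/n$. The upper bound in \eqref{G} completes the proof.
\end{proof}

We now apply Theorem~\ref{general} to moment classes. Recall that $\kappa\geq4$, and define
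\[
\rho_n=\begin{cases}
n^{-1/2}(\log n)^{1-\kappa/4},&\kappa>\max\{4,d\},\\
n^{-1/2},&\kappa=d\geq7,\\
n^{-1/2}(\log\log n)^{1/2},&\kappa=d=6,\\
n^{-1/2}(\log n)^{1/4},&\kappa=d=5,\\
n^{-1/2}(\log n)^{1/2},&\kappa=4\geq d,\\
n^{-\kappa/(\kappa+d)},&\kappa<d.
\end{cases}
\]

\begin{Theorem}\label{rates}
For all sufficiently large $n$,
\[
c\rho_n\leq\sup\big\{B_{n,n}(P,Q):\ P\|x\|^p\leq1,\ Q\|y\|^q\leq1\big\}\leq C\rho_n,
\]
except that the upper bound has an extra factor $\log n$ when $\kappa=d=4$.
\end{Theorem}

The lower bound is proved in Section~\ref{sec:lower}.

\begin{proof}[Proof of the upper bound and of Lemma~\ref{bias}]
By symmetry, assume $m\geq n$. In this proof, constants may also depend on an upper bound for $P\|x\|^p+Q\|y\|^q$. We apply Theorem~\ref{general} with the largest $j_0$ such that $\Lambda_{j_0}\leq\frac1{64}\log n$. The first term is then at most $n^{-3/4}$, which is negligible. Write $z_j=n\tau_j\Lambda_j^{-d/2}$ and $L_j=\Lambda_j\wedge\ell(z_j)$.

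\emph{Case $\kappa>\max\{4,d\}$.} By \eqref{tails} we may take $\tau_j=C\Lambda_j^{-\kappa/2}$ with $C\geq1$. Choose $\nu$ with $\max\{0,d/4-1\}<\nu<\kappa/4-1$. By \eqref{I}, the $j$-th term is at most $Cn^{-1/2}\Lambda_j^{1+\nu-\kappa/4}L_j^{-\nu}$. If $\Lambda_j\leq n^{1/(\kappa+d)}$, then $z_j\geq\sqrt n$, and so $L_j\geq c\log n$. Since $\Lambda_{j_0}\asymp\log n$, these terms add up to at most $Cn^{-1/2}(\log n)^{1-\kappa/4}$. The other terms have $L_j\geq1$, and their sum is $O(n^{-1/2-c})$.

\emph{Case $\kappa<d$.} Here $d\geq5$. Take the same $\tau_j$. If $z_j\geq1$, the $j$-th term is at most $Cn^{-1/2}\Lambda_j^{(d-\kappa)/4}$. If $z_j<1$, it is at most $C\tau_jz_j^{-2/d}=Cn^{-2/d}\Lambda_j^{1+\kappa/d-\kappa/2}$, and the exponent of $\Lambda_j$ is negative. Both geometric sums are dominated by the indices with $z_j\asymp1$, that is, $\Lambda_j\asymp n^{2/(\kappa+d)}$. These give $n^{-\kappa/(\kappa+d)}$.

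\emph{Case $\kappa=d\geq5$.} Let
\[
a_j=\sum_{i\geq1}2^{-|i-j|}2^{id/2}\sqrt{t_i},\qquad \tau_j=2^{-jd}a_j^2\geq t_j.
\]
By \eqref{tails} and Young's convolution inequality, $\sum_j a_j^2\leq C$. Since $a_{j+1}\leq2a_j$, the numbers $z_j=n4^{-jd}a_j^2$ satisfy $z_{j+1}\leq z_j/2$, and also $z_j\leq Cn$. Consequently
\[
\sum_{j>j_0}L_j^{2-d/2}\leq\sum_{j\geq1}\Lambda_j^{2-d/2}+\sum_{j:\,z_j<1}z_j^{1-4/d}+\sum_{j:\,z_j\geq1}(\log ez_j)^{2-d/2}\leq C\sum_{1\leq i\leq\log n}i^{2-d/2}.
\]
By \eqref{I}, the $j$-th term in Theorem~\ref{general} is at most $Cn^{-1/2}a_jL_j^{1-d/4}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{critical}
\sqrt n\,B_{n,m}\leq Cn^{-1/4}+C\Big(\sum_{j>j_0}a_j^2\Big)^{1/2}\Big(\sum_{1\leq i\leq\log n}i^{2-d/2}\Big)^{1/2}.
\end{equation}
This is at most $C\sqrt n\,\rho_n$.

\emph{Case $\kappa=4\geq d$.} Take $\tau_j=t_j$, so that $\sum_j\tau_j\Lambda_j^2\leq C$. We have $J\leq C\Lambda_j$ if $d\leq3$, and $J\leq Cj\Lambda_j$ if $d=4$. By the Cauchy--Schwarz inequality, $\sum_{j\leq\log n}\sqrt{\tau_j}\Lambda_j\leq C\sqrt{\log n}$. Also $\sum_{j>\log n}j\tau_j\Lambda_j\leq C/n$. The stated bounds follow.

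Lemma~\ref{bias} follows from the first case when $\kappa>\max\{4,d\}$. When $\kappa=d\geq7$, the last factor in \eqref{critical} is bounded. For fixed $P$ and $Q$ the sequence $(a_j)$ does not depend on $n$, while $j_0\to\infty$. Hence the right-hand side of \eqref{critical} tends to zero.
\end{proof}

\section{Optimality of the moment conditions and of the rates}\label{sec:lower}

All our lower bounds come from one family of discrete measures. Their atoms are so far apart that the optimal plan hardly moves mass between them, and sampling errors in the masses are then expensive to correct. We define the plan first and take $P$ and $Q$ to be its marginals.

Let $\alpha=p/q$, $\Phi(x)=\|x\|^{1+\alpha}/(1+\alpha)$ and $T=\nabla\Phi$. The map $T$ is injective, $\|Tx\|=\|x\|^\alpha$, and $r_j^\alpha=s_j$. The Hessian of $\Phi$ has eigenvalues at least $\min\{1,\alpha\}\|x\|^{\alpha-1}$. Taylor's formula therefore gives, for $x\neq x'$,
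\begin{equation}\label{breg}
D(x,x'):=\Phi(x)-\Phi(x')-\langle Tx',x-x'\rangle\geq c\max\{\|x\|,\|x'\|\}^{\alpha-1}\|x-x'\|^2.
\end{equation}
(For $\alpha>1$, use only the quarter of the segment next to the endpoint of larger norm.)

Fix $\eta>0$ with $1+\eta\sqrt d<2^{\kappa/p}$. The parameters of the construction are integers $1\leq M_j\leq2^j$ and masses $\mu_j\geq0$, for $j\geq1$, such that
\[
\sum_j\mu_j\leq1,\qquad V:=\sum_j2^{j\kappa}\mu_j<\infty.
\]
Put $L_j=\Lambda_j/M_j^2\geq1$. The $j$-th shell is the grid
\[
\mathcal X_j=\Big\{r_j\Big(e_1+\frac{\eta}{M_j}\,i\Big):\ i\in\{0,\dots,M_j-1\}^d\Big\},
\]
and each of its points has weight $\mu(x)=\mu_j/M_j^d$. Shells with $\mu_j=0$ are omitted. We add $\mathcal X_0=\{0\}$ with $\mu(0)=1$. By \eqref{breg}, there is $c_0>0$ such that
\begin{equation}\label{sep}
D(x,x')\geq\begin{cases}c_0L_j\|i-i'\|^2&\text{if $x,x'\in\mathcal X_j$ have indices $i,i'$,}\\
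c_0\Lambda_{\max\{j,j'\}}&\text{if $x\in\mathcal X_j$, $x'\in\mathcal X_{j'}$ and $j\neq j'$.}\end{cases}
\end{equation}
For $j\geq1$, let $\Sigma_j$ be the sum of $\sqrt{\mu(x)\mu(x')}\,e^{-D(x,x')/2}$ over ordered pairs of distinct points, at least one of which lies in $\mathcal X_j$. Since $\sum_{x\in\mathcal X_j}\sqrt{\mu(x)}\leq\sqrt{\mu_j}\Lambda_j^{d/4}$, it follows from \eqref{sep} that
\begin{equation}\label{Sigma}
\Sigma_j\leq C\big(\mu_je^{-cL_j}+\sqrt{\mu_j}\,e^{-c\Lambda_j}\big).
\end{equation}

Define a probability $\pi$, with marginals $P$ and $Q$, by
\[
\pi(x,Tx')=Z^{-1}\sqrt{\mu(x)\mu(x')}\,e^{-D(x,x')},\qquad x,x'\in\textstyle\bigcup_j\mathcal X_j.
\]
By \eqref{Sigma}, the normalizing constant satisfies $1\leq Z\leq C$, and for $j\geq1$,
\begin{equation}\label{shell}
P(\mathcal X_j)+Q(T\mathcal X_j)\leq C\big(\mu_j+\sqrt{\mu_j}\,e^{-c\Lambda_j}\big).
\end{equation}
Hence $P\|x\|^p+Q\|y\|^q\leq C(V+\sqrt V)$. The density of $\pi$ with respect to $P\otimes Q$ has the form $a(x)b(y)e^{\langle x,y\rangle}$, so $\pi$ is the optimal plan for $(P,Q)$.

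\begin{Lemma}\label{lower}
There are constants $A\geq1$ and $c>0$, depending only on $d,p,q$, with the following property. Let $n\geq1$ and $\zeta_j=n\mu_j/M_j^d$. Let $\mathcal J$ be a finite set of positive integers such that
\begin{equation}\label{active}
\zeta_j\geq1,\qquad L_j\geq A\log(e\zeta_j),\qquad \Lambda_j\geq A\log(en)\qquad\text{for all }j\in\mathcal J.
\end{equation}
Then
\[
\PP(\sqrt n\,R_n\geq c\Gamma)\geq c,\qquad\text{where }\Gamma=\sum_{j\in\mathcal J}L_j\sqrt{\mu_jM_j^d}=\sum_{j\in\mathcal J}\sqrt{\mu_j}\,\Lambda_j^{d/4}L_j^{1-d/4}.
\]
In particular, $B_n(P,Q)\geq c^2\Gamma/\sqrt n$.
\end{Lemma}

\begin{proof}
Let $u(x)=\frac14c_0L_j\operatorname{sign}(P_n(x)-P(x))$ if $x\in\mathcal X_j$ with $j\in\mathcal J$, and $u(x)=0$ otherwise. Let $v(Tx)=-u(x)$. By \eqref{sep}, $|u(x)-u(x')|\leq D(x,x')/2$. We have
\[
P_nu+Qv=(P_n-P)u+\sum_{x,x'}\pi(x,Tx')\,(u(x)-u(x')).
\]
So \eqref{test} gives $R_n\geq U-U'$, where
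\[
U=\frac{c_0}4\sum_{j\in\mathcal J}L_j\sum_{x\in\mathcal X_j}|P_n(x)-P(x)|,\qquad
U'=\sum\Big(1+\frac{P_n(x)}{P(x)}\Big)\pi(x,Tx')\,e^{D(x,x')/2}.
\]
The last sum runs over pairs of distinct points, at least one of which lies in a shell indexed by $\mathcal J$.

For $x\in\mathcal X_j$ with $j\in\mathcal J$, we have $P(x)\geq\mu(x)/Z$ and $1-P(x)\geq P(0)\geq1/Z$. The binomial variable $nP_n(x)$ thus has variance $\varsigma^2\geq\zeta_j/Z^2\geq c$. Its fourth central moment is at most $3\varsigma^4+\varsigma^2\leq C\varsigma^4$. By H\"older's inequality,
\[
\E|P_n(x)-P(x)|\geq c\big(\E|P_n(x)-P(x)|^2\big)^{1/2}\geq c\sqrt{\mu(x)/n}.
\]
Hence $\E U\geq c\Gamma/\sqrt n$ and, by Minkowski's inequality, $\E U\geq c(\E U^2)^{1/2}$. The Paley--Zygmund inequality gives $\PP(\sqrt n\,U\geq c_1\Gamma)\geq c_1$, with $c_1>0$ independent of $A$.

On the other hand, for large $A$, \eqref{Sigma} and \eqref{active} imply
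\[
\E U'\leq2\sum_{j\in\mathcal J}\Sigma_j\leq Ce^{-cA}\sum_{j\in\mathcal J}\big(\mu_j\zeta_j^{-1/2}+\sqrt{\mu_j/n}\big)\leq Ce^{-cA}\,\Gamma/\sqrt n.
\]
Choose $A$ so that $Ce^{-cA}\leq c_1^2/4$. Then $\PP(\sqrt n\,U'\geq c_1\Gamma/2)\leq c_1/2$ by Markov's inequality, and the lemma holds with $c=c_1/2$.
\end{proof}

Conditions \eqref{active} and the number $\Gamma$ involve only the shells in $\mathcal J$, so the other shells may be chosen freely. We call a set $\mathcal J$, together with the parameters $(M_j,\mu_j)_{j\in\mathcal J}$, a \emph{block}.

\begin{Lemma}\label{blocks}
Let $\beta\in(0,1]$. For all sufficiently large $n$ there is a block satisfying \eqref{active} with
\[
\sum_{j\in\mathcal J}2^{j\kappa}\mu_j=\beta^2,\qquad \Gamma\geq c_\beta\sqrt n\,\rho_n,
\]
where $c_\beta>0$ does not depend on $n$. Moreover, $\min\mathcal J\to\infty$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
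Below, $A'$ is a large constant chosen after $A$.

\emph{Case $\kappa>\max\{4,d\}$.} Let $\mathcal J=\{j\}$, where $j$ is the least index with $\Lambda_j\geq A\log(en)$. Take $M_j=1$ and $\mu_j=\beta^22^{-j\kappa}$. Then $1\leq\zeta_j\leq n$ and $L_j=\Lambda_j$, so \eqref{active} holds. We get $\Gamma=\beta\Lambda_j^{1-\kappa/4}$.

\emph{Case $\kappa=4\geq d$.} Let $N=\lfloor\frac1{16}\log n\rfloor$ and $\mathcal J=\{N+1,\dots,2N\}$. Take $M_j=1$ and $\mu_j=\beta^2N^{-1}2^{-4j}$. Again $1\leq\zeta_j\leq n$ and $L_j=\Lambda_j\geq A\log(en)$. We get $\Gamma=\beta\sqrt N$.

\emph{Case $\kappa<d$.} Let $\mathcal J=\{j\}$, where $j$ is the largest index with $2^{j(\kappa+d)}\leq\beta^2n$. Take $\mu_j=\beta^22^{-j\kappa}$ and $M_j=\lfloor\sqrt{\Lambda_j/A'}\rfloor$. Then $A'\leq L_j\leq4A'$, and
\[
\zeta_j=\beta^2n\,2^{-j(\kappa+d)}L_j^{d/2}\in\big[1,\ 2^{\kappa+d}(4A')^{d/2}\big].
\]
So \eqref{active} holds if $A'$ is large. We get $\Gamma\geq c\beta2^{j(d-\kappa)/2}\geq c_\beta n^{(d-\kappa)/(2(\kappa+d))}=c_\beta\sqrt n\,\rho_n$.

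\emph{Case $\kappa=d\geq5$.} Let $N=\lfloor(\log n)/(16d)\rfloor$ and $H=\sum_{i=1}^Ni^{2-d/2}$. Let $j_*$ be the largest index with $4^{j_*d}H\leq\beta^2n$. Then $j_*\sim(\log n)/(d\log4)$, so $j_*\geq2N$ for large $n$. Let $\mathcal J=\{j_*-i:1\leq i\leq N\}$, and for $j=j_*-i$ take
\[
\mu_j=\beta^2H^{-1}i^{2-d/2}2^{-jd},\qquad M_j=\big\lfloor\sqrt{\Lambda_j/(A'i)}\big\rfloor.
\]
Here $\Lambda_j\geq2^{j_*}$ grows like a power of $n$. Hence $\Lambda_j\geq A\log(en)$ and $A'i\leq L_j\leq4A'i$. Furthermore,
\[
\zeta_j=\frac{\beta^2n}{4^{j_*d}H}\;4^{id}\,i^{2-d/2}L_j^{d/2}\in\big[1,\ 4^{(i+1)d}\,i^2(4A')^{d/2}\big].
\]
Thus $\log(e\zeta_j)\leq C(i+\log A')$, and \eqref{active} holds if $A'$ is large. Finally,
\[
\Gamma\geq c\beta H^{-1/2}\sum_{i=1}^Ni^{1-d/4}\cdot i^{1-d/4}=c\beta\sqrt H\geq c\beta\sqrt n\,\rho_n.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of the lower bound in Theorem~\ref{rates}}]
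Use a single block, with $\mu_j=0$ outside it. Fix $\beta$ so small that $P\|x\|^p+Q\|y\|^q\leq C(\beta^2+\beta)\leq1$. Then $B_{n,n}\geq B_n\geq c\rho_n$ by Lemmas~\ref{lower} and~\ref{blocks}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(ii)}]
If \eqref{M} fails, then $\sqrt n\,\rho_n\to\infty$. For $b=1,2,\dots$, apply Lemma~\ref{blocks} with $\beta=2^{-b}$ and $n=n_b$. Choose $n_b$ so large that $\Gamma\geq b$ and that the block lies beyond all previous ones. Let $(P,Q)$ be built from the union of these blocks. Then $V\leq1$, so $P\in\mathcal P_p$ and $Q\in\mathcal P_q$. By Lemma~\ref{lower},
\[
\PP(\sqrt{n_b}\,R_{n_b}\geq cb)\geq c\qquad\text{for all }b.
\]
Now $S(P_n,Q)-S(P,Q)=(P_n-P)f+R_n$, and $\sqrt n\,(P_n-P)f$ is bounded in $L_2$ by Lemma~\ref{L2}. This proves the one-sample claim.

For two samples, apply \eqref{dual} to $(P_n,Q_n)$ with the potentials $(f_n,g_n)$ of $(P_n,Q)$. Since $\int k_n(x,y)\,dP_n(x)=1$, we obtain
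\[
S(P_n,Q_n)\geq S(P_n,Q)+(Q_n-Q)g_n.
\]
The function $g_n$ is independent of $Q_n$. Hence $n\E[((Q_n-Q)g_n)^2]=\E\Var_Q(g_n)$, which is bounded in $n$ by Lemma~\ref{L2}. The two-sample claim follows.
\end{proof}

\section{Convergence rates for subgaussian and compactly supported measures}\label{sec:light}

In this section we take $p=q=4$, so that $r_j=s_j=2^j$, the map $T$ is the identity, and constants depend only on $d$. As in \cite{MNW19,BGLN}, $P$ is called $\sigma^2$-subgaussian if $\int e^{\|x\|^2/(2d\sigma^2)}dP\leq2$. The next result shows that for such measures the bias gains a power of $n$ over $n^{-1/2}$, but the power can be arbitrarily small. For general $\epsilon$, replace $\sigma^2$ by $\sigma^2/\epsilon$.

\begin{Theorem}\label{subg}
There are $c,C>0$ such that the following holds for $\sigma^2\geq C$ and all sufficiently large $n$.

(i) If $P$ and $Q$ are $\sigma^2$-subgaussian, then $B_{n,n}(P,Q)\leq C_{d,\sigma}\,n^{-1/2-c/\sigma^2}$.

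(ii) There is a $\sigma^2$-subgaussian $P$, not depending on $n$, with $B_n(P,P)\geq c\,n^{-1/2-C/\sigma^2}$.

In particular, the bias is not $O(n^{-1})$ for general subgaussian measures.
\end{Theorem}

\begin{proof}
(i) Apply Theorem~\ref{general} with the largest $j_0$ such that $\Lambda_{j_0}\leq\frac1{64}\log n$, and with $\tau_j=5e^{-\Lambda_j/(8d\sigma^2)}$. Since $J\leq C\Lambda_j^{1+d/4}$, we get
\[
B_{n,n}\leq Cn^{-3/4}+Cn^{-1/2}\sum_{j>j_0}\Lambda_j^{1+d/4}e^{-\Lambda_j/(16d\sigma^2)}\leq C_{d,\sigma}\,n^{-1/2-c/\sigma^2}.
\]

(ii) In the construction of Section~\ref{sec:lower}, take $M_j=1$ for all $j$. Let $\mu_j=e^{-\Lambda_j/\sigma^2}$ for $j\geq j_1$ and $\mu_j=0$ for $1\leq j<j_1$. The function $D$ is now symmetric, so $P=Q$. For large $\sigma$, \eqref{shell} gives $P(\mathcal X_j)\leq Ce^{-\Lambda_j/\sigma^2}$. Hence $P$ is $\sigma^2$-subgaussian if $j_1$ is large enough.

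Given a large $n$, let $j$ be the least index with $\Lambda_j\geq A\log(en)$. Then $\mu_j\geq(en)^{-4A/\sigma^2}$, so $\mathcal J=\{j\}$ satisfies \eqref{active} when $\sigma^2\geq8A$. Lemma~\ref{lower} applies with $\Gamma=\Lambda_j\sqrt{\mu_j}\geq(en)^{-2A/\sigma^2}$.
\end{proof}

Our last result describes the joint dependence on $n$ and $\epsilon$ for bounded measures.

\begin{Theorem}\label{compact}
If $P,Q$ are supported in the unit ball, $\epsilon\leq1$ and $m\geq n$, then
\[
0\leq\E S_\epsilon(P_n,Q_m)-S_\epsilon(P,Q)\leq C\,\frac{\epsilon\,J(n,1/\epsilon)}{\sqrt n}.
\]
If $d\neq4$, $\epsilon\leq c$ and $n\leq e^{c/\epsilon}$, the upper bound is attained up to a constant factor by some such $P,Q$. In this range the worst-case bias is therefore of order $n^{-1/2}$ for $d\leq3$, and for $d\geq5$ it is of order
\[
n^{-2/d}\quad\text{if }n\leq\epsilon^{-d/2},\qquad\quad n^{-1/2}\big(\epsilon\log(en\epsilon^{d/2})\big)^{1-d/4}\quad\text{if }n\geq\epsilon^{-d/2}.
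\]
\end{Theorem}

\begin{proof}
After dilation, the measures lie in the ball of radius $\epsilon^{-1/2}$. The upper bound follows from \eqref{two} and Lemma~\ref{bounded} with $\Lambda=1/\epsilon$.

For the lower bound, use a single shell with $\mu_j=1$ and $4^{j+1}\leq1/\epsilon<4^{j+2}$. It lies in the ball of radius $\epsilon^{-1/2}$, and $\Lambda_j\geq A\log(en)$ if $c$ is small. Put $z=n\Lambda_j^{-d/2}$, so that $\ell(z)\asymp\ell(n\epsilon^{d/2})$, and let $A'$ be a large constant.

If $d\leq3$ or $A'\ell(z)>\Lambda_j$, take $M_j=1$. Then \eqref{active} holds and $\Gamma=\Lambda_j$. Otherwise take $M_j=\lfloor\sqrt{\Lambda_j/(A'\ell(z))}\rfloor$. Then $A'\ell(z)\leq L_j\leq4A'\ell(z)$ and $\zeta_j=zL_j^{d/2}\geq1$. Also $\log(e\zeta_j)\leq C(\ell(z)+\log A')$, so \eqref{active} holds for large $A'$, and $\Gamma=\Lambda_j^{d/4}L_j^{1-d/4}$.

In both cases $\Gamma\geq cJ(n,1/\epsilon)$ by \eqref{I}, and Lemma~\ref{lower} gives the lower bound. The explicit orders also follow from \eqref{I}.
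\end{proof}

\end{document}
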